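\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tL}{\tilde L}
\newcommand{\tx}{\tilde x}
\newcommand{\tiota}{\tilde\iota}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\ZT}{\mathbb Z_2}
\newcommand{\MI}{\mathcal I}
\newcommand{\MH}{\mathcal H}
\newcommand{\ML}{\mathcal L}
\newcommand{\MD}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{Re}}
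\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of the Branched Deformation Theorem]{A Short Proof of the Branched Deformation Theorem for Special Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siqi He proved that a nondegenerate $\ZT$ harmonic 1-form on a closed special Lagrangian submanifold $L$ generates a family of immersed special Lagrangians converging to $2L$. We give a short, self-contained proof. After the cotangent fibres are rescaled, the graph of the form is a single smooth Lagrangian immersion, which we perturb inside its own Weinstein neighborhood. The branch locus is then no longer an unknown, and no singular expansions or curvature estimates are needed.
\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian submanifold of a Calabi--Yau $n$-fold $(X,J,\omega,\Omega)$ is special, in the sense of Harvey and Lawson \cite{HL}, if $\Omega$ restricts to its volume form. McLean \cite{McLean} showed that the special Lagrangians which are $C^1$ close to a closed one $\iota_0:L\to X$ correspond to small harmonic 1-forms on $L$. To deform $L$ taken with multiplicity two, one needs two-valued forms of the kind that Taubes \cite{Taubes} found in gauge theory.

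Let $g$ be the induced metric on $L$, and let $\Sigma\subset L$ be a closed embedded submanifold of codimension two. Let $\MI$ be a flat Euclidean line bundle on $L\setminus\Sigma$ with holonomy $-1$ around small loops linking $\Sigma$. Near $\Sigma$ we use Fermi coordinates $x=(x_1,x_2,s)$, given by the normal exponential map and a local orthonormal frame of the normal bundle. Here $s=(x_3,\dots,x_n)$ are coordinates on $\Sigma$, and we put $z=x_1+ix_2$. The bundle $\MI$ determines a branched double covering $p:\tL\to L$, with charts $(w,s)$ in which $p(w,s)=(w^2,s)$.

A \emph{$\ZT$ harmonic 1-form} is a bounded $\MI$-valued 1-form $\alpha^-$ on $L\setminus\Sigma$ which is closed and coclosed. It is \emph{nondegenerate} if
\begin{equation}\label{eq:nondeg}
\alpha^-=\tfrac32\Re\big(B(s)z^{1/2}dz\big)+o(|z|^{1/2})
\end{equation}
with $B$ nowhere zero. A \emph{nondegenerate harmonic pair} is a sum $\mfa=\alpha^++\alpha^-$ of such a form and an ordinary harmonic 1-form $\alpha^+$ on $L$, possibly zero. Donaldson raised the following question.

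\begin{question}[\cite{Donaldson}]
Does a nondegenerate $\ZT$ harmonic 1-form give rise to special Lagrangian immersions of $\tL$ which collapse to $\iota_0\circ p$?
\end{question}

It was answered by He \cite{He}. To state his theorem, regard $\mfa$ as a section of $p^*T^*L$, equal to $\alpha^+$ on $\Sigma$. Let $\Phi:U_L\subset T^*L\to X$ be a Weinstein neighborhood whose fibres meet $L$ orthogonally. For a diffeomorphism $\phi$ of $L$, the graph of $t\phi^*\mfa$ is the map
\[
\tiota_{t\phi^*\mfa}:\tL\to X,\qquad
\tx\mapsto\Phi\big(\phi^{-1}(p(\tx)),\;t\,(d\phi)^*\mfa(\tx)\big).
\]

\begin{theorem}[He \cite{He}]\label{thm:main}
Let $\iota_0:L\to X$ be a closed immersed special Lagrangian submanifold carrying a nondegenerate harmonic pair $\mfa$, with branched covering $p:\tL\to L$. Then there are constants $T,C>0$, a family of smooth special Lagrangian immersions $\tiota_t:\tL\to X$ for $0<|t|\le T$, and a smooth family of diffeomorphisms $\phi_t$ of $L$ with $\phi_0=\mathrm{Id}$, such that
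\begin{itemize}
\item[(i)] $\tiota_t(\tL)\to2\iota_0(L)$ as currents when $t\to0$;
\item[(ii)] $\|\tiota_t-\iota_0\circ p\|_{C^{0,\gamma}}\le C|t|$;
\item[(iii)] $\|\tiota_t-\tiota_{t\phi_t^*\mfa}\|_{C^{0,\gamma}}\le Ct^2$.
\end{itemize}
Here $0<\gamma<\frac12$, and the H\"older norms are those of the metric $p^*g$.
\end{theorem}

The purpose of this paper is to give a simpler proof. It yields (ii) and (iii) in the $C^1$ norm of $\tL$, which is stronger and covers $\gamma=\frac12$ as well.

The problem has two difficulties: the branch locus moves with $t$, and the curvature of $\tiota_t$ blows up as $t\to0$. In \cite{He} the first is handled with Donaldson's Schauder theory for two-valued functions and with polyhomogeneous expansions, by moving $\Sigma$ at every order in $t$ to cancel a term $\Re(Az^{1/2})$. For the second, one estimates the second fundamental form, the injectivity radius, the first eigenvalue and the size of a Weinstein neighborhood of each approximate solution, and applies a version of Joyce's perturbation theorem \cite{Joyce}.

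We avoid these steps by dividing the cotangent fibres by $t$. The graph of $t\mfa$ becomes the fixed graph of $\mfa$, and this turns out to be a \emph{smooth} Lagrangian immersion of $\tL$. The Lagrangians near it that we need are described by smooth functions $u$ on $\tL$. The special Lagrangian condition becomes a single equation $F(t,u)=0$ on a closed manifold, with coefficients that are smooth up to $t=0$. Its linearization at $(0,0)$ is modelled on the Baouendi--Grushin operator
\[
\pa_{w_1}^2+\pa_{w_2}^2+4|w|^2\Delta_s .
\]
This operator is not elliptic, but an elementary argument inverts it on smooth functions. Hence the equation can be solved to any order in $t$. The troublesome term $\Re(Az^{1/2})$ is now just the linear term $\Re(Aw)$ of $u$, and needs no attention. For $t\ne0$ the linearization is elliptic, with ellipticity constant at least $c|t|^n$, and the contraction principle gives an exact solution.

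Several ingredients come from earlier work. The plan of solving to high order, and then absorbing a polynomial loss in a contraction argument, is that of \cite{He}. That the Laplacian differs from its flat model by derivatives tangent to $\Sigma$ underlies Donaldson's analysis \cite{Donaldson}. Working on the graph is a coordinate-free form of the partial Legendre transform. Krummel \cite{Krummel} used that transform for the regularity of branch sets, and Koch, Petrosyan and Shi \cite{KPS} used it for the Signorini problem, where it also leads to a Baouendi--Grushin operator. The regularity of such operators is a classical case of hypoellipticity \cite{Hormander}, although we prove directly what we need. Yan \cite{Yan} obtained $\ZT$ harmonic forms on $\mathbb R^n$ from Lawlor necks by rescaling the fibres; see also Li, Mashayekhi and Zhang \cite{LMZ}. Recently Sun \cite{Sun} removed Nash--Moser theory from Donaldson's deformation theorem for the forms themselves, by a different method, leaving the special Lagrangian problem aside. We use no theorem from these papers. Our tools are the Weinstein neighborhood theorem and textbook facts on Sobolev spaces and interior elliptic regularity.

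Section \ref{sec:equation} rescales the special Lagrangian equation, and Section \ref{sec:analysis} contains the linear analysis on $\tL$. Approximate solutions are constructed in Section \ref{sec:approx}. In Section \ref{sec:family} we correct them and prove Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Conventions.} The letters $c,C$ denote positive constants independent of $t$. The manifold $X$ need not be compact. We assume that $\tL$ is connected, since otherwise its components can be treated separately. We write $\Sigma$ also for $p^{-1}(\Sigma)$, and $g$, $*$, $\vol$ also for the pullbacks of the metric, Hodge star and volume form of $L$. We fix a smooth metric $h$ on $\tL$, and use it for the norms $C^k$, $L^2$ and $H^k$. Maps into a manifold are subtracted in local coordinates or, equivalently for our estimates, after embedding the target in a Euclidean space.

\section{The Rescaled Special Lagrangian Equation over the Cotangent Bundle}\label{sec:equation}

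In this section we fix notation and show that the special Lagrangian condition has a smooth limit when the cotangent fibres are rescaled.

\subsection{Lagrangian immersions and their neighborhoods}
The metric of $X$ is $\omega(\cdot,J\cdot)$. An oriented Lagrangian immersion $\iota$ satisfies $\iota^*\Omega=e^{i\theta}\vol_\iota$, where the subscript refers to the induced metric. It is special when $e^{i\theta}=1$. A vector along $\iota$ can be written uniquely as $Z=\iota_*\tau+J\iota_*\xi^\sharp$, with $\tau$ a tangent vector and $\xi$ a covector. Since $\Omega$ has type $(n,0)$, we have the identities behind McLean's theorem:
\begin{equation}\label{eq:mclean}
\iota^*(Z\ip\omega)=-\xi,\qquad
\iota^*(Z\ip\Im\Omega)=\cos\theta\,{*_\iota\xi}+\tau\ip\iota^*\Im\Omega .
\end{equation}
A cotangent bundle carries the symplectic form $\omega_0=\sum dx_i\wedge dy_i$, and $\pi$ denotes its projection.

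\begin{theorem}[Weinstein \cite{Weinstein}]\label{thm:weinstein}
Let $j$ be a smooth Lagrangian immersion of a closed manifold $M$ into a symplectic manifold, and choose a Lagrangian complement to $TM$ along $j$. Then $j$ extends to a symplectic local diffeomorphism, defined on a neighborhood of the zero section of $T^*M$, whose derivative along the zero section maps the fibres to the chosen complement.
\end{theorem}

The last clause comes with the usual proof. The exponential map of the complement is symplectic along the zero section, so Moser's vector field vanishes there to second order.

The map $\Phi$ of the introduction is given by Theorem \ref{thm:weinstein} for the complement $J(TL)$. Along the zero section, $d\Phi$ sends a vertical vector $y\in T_x^*L$ to $Jy^\sharp$.

\subsection{Rescaling the fibres}
On any fixed disc bundle in $T^*L$, and for small $|t|$, put
\[
\Phi_t(x,y)=\Phi(x,ty),\qquad \Theta_t=t^{-1}\Phi_t^*\Im\Omega .
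\]
Then $\Phi_t^*\omega=t\omega_0$. So for $t\ne0$, the map $\Phi_t$ takes Lagrangians on which $\Theta_t$ vanishes to Lagrangians on which $\Im\Omega$ vanishes. Since $\Phi_0=\iota_0\circ\pi$ and $\iota_0^*\Im\Omega=0$, the family $\Theta_t$ extends smoothly across $t=0$. We write $\dot\Theta=\pa_t\Theta_t|_{t=0}$.

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[(i)] Each $\Theta_t$ is exact.
\item[(ii)] $\Theta_0=d\mu$, where $\mu=\sum_i y_i\,\pi^*({*dx_i})$.
\item[(iii)] Every term of $\dot\Theta$ contains at least $n-1$ of the factors $dx_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\Theta_t$ is closed and pulls back to zero on the zero section, which gives (i). At $t=0$ we have $\pa_t\Phi_t(x,y)=Jy^\sharp$, so (ii) follows from Cartan's formula and \eqref{eq:mclean}.

A term of $\Phi^*\Im\Omega$ with $\ell$ factors $dy_i$ acquires a factor $t^\ell$ under rescaling. Hence terms with $\ell>2$ do not contribute to $\dot\Theta$, and those with $\ell=2$ contribute only through their coefficients at $y=0$. These coefficients vanish, because $\Omega(Je_1,Je_2,e_3,\dots,e_n)=-\Omega(e_1,\dots,e_n)$ is real when the $e_i$ are tangent to $L$.
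\end{proof}

\section{The Analytic Theory on the Branched Covering}\label{sec:analysis}

In this section we study the operator $Pu=d{*du}$, which takes functions on $\tL$ to $n$-forms. One regularity statement will show both that $P$ is invertible on smooth functions and that the graph of $\mfa$ is smooth.

\subsection{The Laplacian in the square root coordinate}
In a chart $(w,s)$, with $w=w_1+iw_2$, we identify $n$-forms with functions by means of $dw_1\wedge dw_2\wedge ds$.

\begin{lemma}\label{lem:P}
In such a chart $Pu=\sum\pa_i(a^{ij}\pa_ju)$, where the $a^{ij}$ are smooth across $\Sigma$. The form $\sum a^{ij}\xi_i\xi_j$ is uniformly comparable to $|\xi_w|^2+|w|^2|\xi_s|^2$. At points of $\Sigma$, $Pu$ is a positive multiple of $\pa_w\pa_{\bar w}u$.
\end{lemma}

\begin{proof}
The tensor $(a^{ij})$ is $4|w|^2\sqrt{\det g}\;g^{-1}$, where $\det g$ is computed in the coordinates $x$. Write $g^{-1}=\pa_{x_1}\otimes\pa_{x_1}+\pa_{x_2}\otimes\pa_{x_2}+S$. By the Gauss lemma, the symmetric tensor $S$ annihilates $x_1dx_1+x_2dx_2$.

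If smooth functions satisfy $x_1b_1+x_2b_2=0$, then $b_1$ is divisible by $x_2$, so $(b_1,b_2)$ is a smooth multiple of $(-x_2,x_1)$. Apply this to each slot of $S$ in turn. It shows that $S$ is a smooth combination of tensor products of $x_1\pa_{x_2}-x_2\pa_{x_1}$ and the $\pa_{s}$. These fields lift to the smooth fields $\frac12(w_1\pa_{w_2}-w_2\pa_{w_1})$ and $\pa_s$, so $S$ lifts to a smooth tensor on $\tL$. As $z=w^2$ is conformal,
\[
(a^{ij})=\sqrt{\det g}\,\big(\pa_{w_1}\otimes\pa_{w_1}+\pa_{w_2}\otimes\pa_{w_2}+4|w|^2S\big).
\]
This proves smoothness. It also proves the last claim, since $\det g$ is a smooth function of $(w^2,s)$. The two-sided bound follows by comparing $g$ with the Euclidean metric in the coordinates $x$.
\end{proof}

Let $\MH$ be the completion of $C^\infty(\tL)$ in the norm $\|u\|_\MH^2=\int(|du|_g^2+u^2)\,\vol$, and let $\MH^*$ be its dual. We have
\begin{equation}\label{eq:poincare}
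\inf_{b\in\mathbb R}\|u-b\|_{L^2}^2\le C\int_{\tL}|du|_g^2\,\vol .
\end{equation}
Indeed, the complement of a thin tube $\{|w|<\delta\}$ is connected and $g$ is nondegenerate on it, so the usual Poincar\'e inequality holds there. It extends over the tube by the planar inequality
\[
\int_{|w|<2\delta}u^2\le C\int_{|w|<2\delta}|\pa_wu|^2+C\int_{\delta<|w|<2\delta}u^2 ,
\]
because $\int|du|_g^2\,\vol$ controls $\int|\pa_wu|^2\,dw_1dw_2ds$ by Lemma \ref{lem:P}. In particular $\MH\subset L^2$, and smooth $n$-forms on $\tL$ belong to $\MH^*$.

\subsection{Regularity}
Over a Fermi chart, consider an operator on vector-valued functions of the form
\begin{equation}\label{eq:L}
\ML u=Pu+\Big(\sum_ib_i\,\pa_{x_i}u+b_0u\Big)\vol ,
\end{equation}
where the $b_i$ are smooth matrix-valued functions of $x$. It has smooth coefficients in $(w,s)$, by Lemma \ref{lem:P} and the identity $|w|^2\pa_z=\frac12\bar w\pa_w$.

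Let $\chi$ be a cutoff function pulled back from the chart in $L$. Pairing $\ML v$ with $\chi^2v$, and using $\langle dv,d(\chi^2v)\rangle=|d(\chi v)|^2-|d\chi|^2|v|^2$, gives the usual energy inequality
\begin{equation}\label{eq:energy}
\|\chi v\|_\MH^2\le C\|\chi\ML v\|_{\MH^*}^2+C\int(\chi^2+|d\chi|_g^2)\,|v|^2\,\vol
\end{equation}
for $v\in\MH_\loc$, with $C$ independent of $\chi$.

\begin{proposition}\label{prop:regularity}
If $u\in\MH_\loc$ and the distribution $\rho=\ML u$ is smooth in $(w,s)$, then $u$ is smooth in $(w,s)$.
\end{proposition}

\begin{proof}
Let $\ML^{(I)}$ be obtained by applying $\pa_s^I$ to the coefficients of $\ML$. In the coordinates $x$ these are divergence form operators with smooth coefficients, so they map $\MH_\loc$ continuously to $\MH_\loc^*$. We have
\begin{equation}\label{eq:commute}
\ML\,\pa_s^Iu=\pa_s^I\rho-\sum_{I'<I}\binom{I}{I'}\ML^{(I-I')}\pa_s^{I'}u .
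\end{equation}

\emph{Step 1: all $\pa_s^Iu$ lie in $\MH_\loc$.} Suppose this is known for $|I|\le\ell$, and let $v=\pa_s^Iu$ with $|I|=\ell$. The right side of \eqref{eq:commute} and its first $s$-derivatives lie in $\MH_\loc^*$. Hence, for the difference quotients $\delta_\ep v$ in an $s$-direction, $\ML\,\delta_\ep v$ is bounded in $\MH^*_\loc$. Also $\delta_\ep v$ is bounded in $L^2_\loc(\vol)$, because $v\in\MH_\loc$. By \eqref{eq:energy}, $\delta_\ep v$ is bounded in $\MH_\loc$, so $\pa_sv\in\MH_\loc$.

\emph{Step 2: all $\pa_s^Iu$ lie in $H^k_\loc$, for every $k$.} The norm of $\MH$ controls a function and its $w$-derivatives in $L^2$, so Step 1 gives the case $k=1$. Assume the claim for $k$. We prove it for $k+1$ by induction on $|I|$.

Add $\Delta_s\pa_s^Iu$ to both sides of \eqref{eq:commute}. The right side then lies in $H^{k-1}_\loc$, since $\Delta_s\pa_s^Iu\in H^k_\loc$ and $\pa_s^{I'}u\in H^{k+1}_\loc$ for $I'<I$. On the left we have the operator $\ML+\Delta_s$, which is elliptic with smooth coefficients by Lemma \ref{lem:P}. Interior elliptic regularity gives $\pa_s^Iu\in H^{k+1}_\loc$.
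\end{proof}

\begin{corollary}\label{cor:solve}
If $\rho$ is a smooth $n$-form on $\tL$ with $\int\rho=0$, then $Pu=\rho$ has a smooth solution.
\end{corollary}

\begin{proof}
By \eqref{eq:poincare}, the Riesz representation theorem on $\MH/\mathbb R$ gives a weak solution. It is smooth away from $\Sigma$ by ellipticity, and near $\Sigma$ by Proposition \ref{prop:regularity}.
\end{proof}

\subsection{The graph of a nondegenerate pair}
Let $j=(p,\mfa):\tL\to T^*L$ be the graph of $\mfa$. Over a Fermi chart we write $\mfa=\sum y_i\,dx_i$, so that $y=(y_1,\dots,y_n)$ is a function of $(w,s)$.

\begin{proposition}\label{prop:graph}
The map $j$ is a smooth Lagrangian immersion, and $j^*\Theta_0=0$. Along $\Sigma$,
\begin{equation}\label{eq:jet}
\pa_wy=\tfrac34B\,(1,i,0,\dots,0),\qquad \pa_w\pa_{\bar w}y=0 .
\end{equation}
\end{proposition}

\begin{proof}
Away from $\Sigma$, the equation $(dd^*+d^*d)\mfa=0$ reads $\ML y=0$ for an operator of the form \eqref{eq:L}. Let $\eta_\ep=\eta(|z|/\ep)$, where $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Since $\Sigma$ has codimension two, $\int|d\eta_\ep|_g^2\,\vol$ is bounded as $\ep\to0$. As $y$ is bounded, \eqref{eq:energy} with the cutoff $\chi\eta_\ep$ bounds $\chi\eta_\ep y$ in $\MH$. Thus $y\in\MH_\loc$.

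For a smooth test function $\varphi$, the functions $\eta_\ep\varphi$ are bounded in $\MH$, so they converge weakly to $\varphi$. Hence $\ML y=0$ holds across $\Sigma$, and $y$ is smooth by Proposition \ref{prop:regularity}.

The part of $y$ coming from $\alpha^+$ is a smooth function of $(w^2,s)$, so it contributes to neither derivative in \eqref{eq:jet}. The part coming from $\alpha^-$ is odd in $w$, and its linear term is given by \eqref{eq:nondeg}. This proves \eqref{eq:jet}.

At a point of $\Sigma$ the kernel of $dp$ is the $w$-plane. There $d(y_1-iy_2)=\frac32B\,dw$ is injective, so $j$ is an immersion. Finally, $j^*\omega_0=-d\mfa=0$ and $j^*\Theta_0=d{*\mfa}=0$ away from $\Sigma$, and so everywhere by continuity.
\end{proof}

\begin{remark}
In particular, the expansion of $\alpha^-$ in Fermi coordinates has no logarithmic terms. A similar phenomenon is known for crack problems \cite{CDD}.
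\end{remark}

\section{Construction of the Approximate Solutions}\label{sec:approx}

In this section we write the problem as a scalar equation on $\tL$, and solve it to arbitrary order in $t$.

\subsection{The equation near the graph}
Apply Theorem \ref{thm:weinstein} to $j$, with any Lagrangian complement. We obtain a symplectic local diffeomorphism $\Psi$ from a neighborhood of the zero section of $T^*\tL$ into a fixed disc bundle in $T^*L$. It does not depend on $t$. For a function $u$ on $\tL$ with $du$ small, define
\[
j[u]=\Psi\circ du:\tL\to T^*L,\qquad F(t,u)=j[u]^*\Theta_t .
\]
Each $j[u]$ is a Lagrangian immersion, and $j[0]=j$. The value of $F(t,u)$ at $\tx$ is a smooth function of $t$, of $\tx$, and of the first two derivatives of $u$ at $\tx$. By Proposition \ref{prop:graph} and Lemma \ref{lem:theta}(i),
\begin{equation}\label{eq:mean}
F(0,0)=0,\qquad \int_{\tL}F(t,u)=0 .
\end{equation}

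Regard $\xi\in T^*_{\tx}\tL$ as a vertical vector at the point $du(\tx)$, and let $Z_\xi$ be its image under $d\Psi$. Then $j[u]^*(Z_\xi\ip\omega_0)=-\xi$, and the variation of $j[u]$ in the direction $v$ is $Z_{dv}$. By Cartan's formula, the linearization of $F$ in $u$ is
\begin{equation}\label{eq:linearization}
DF(t,u)\,v=d(A_{t,u}\,dv),\qquad A_{t,u}\,\xi=j[u]^*(Z_\xi\ip\Theta_t).
\end{equation}

\begin{lemma}\label{lem:DF}
$DF(0,0)=P$.
\end{lemma}

\begin{proof}
By continuity it suffices to work away from $\Sigma$. There $\xi$ also defines a vertical vector $\zeta$ of $T^*L$, and $j^*(\zeta\ip\omega_0)=-\xi$. Since $j$ is Lagrangian, $Z_\xi-\zeta$ is tangent to $j$. Since $j^*\Theta_0=0$, we get $A_{0,0}\,\xi=j^*(\zeta\ip d\mu)=*\xi$.
\end{proof}

\subsection{Solving order by order}

\begin{proposition}\label{prop:approx}
There are $u_1,u_2,\ldots\in C^\infty(\tL)$, with $Pu_1=-j^*\dot\Theta$, such that for every $N$ the sum $f_t=\sum_{\ell=1}^Nt^\ell u_\ell$ satisfies $F(t,f_t)=O(|t|^{N+1})$ in every $C^k$ norm.
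\end{proposition}

\begin{proof}
Suppose that $f=\sum_{i<\ell}t^iu_i$ satisfies $F(t,f)=t^\ell\rho+O(|t|^{\ell+1})$. For $\ell=1$ this holds with $f=0$ and $\rho=j^*\dot\Theta$. The form $\rho$ is smooth, being a Taylor coefficient of a smooth family, and $\int\rho=0$ by \eqref{eq:mean}. By Lemma \ref{lem:DF},
\[
F(t,f+t^\ell u_\ell)=t^\ell(\rho+Pu_\ell)+O(|t|^{\ell+1}).
\]
Corollary \ref{cor:solve} provides a smooth $u_\ell$ with $Pu_\ell=-\rho$.
\end{proof}

\section{The Branched Deformation Family}\label{sec:family}

In this section we correct the approximate solutions to exact ones, and then compare the result with the graph of $t\mfa$.

\subsection{The linearized operator}

\begin{lemma}\label{lem:elliptic}
There is $\ep>0$ with the following property. Suppose that $0<|t|\le\ep$, that $\|u\|_{C^2}\le\ep$, and that $\|F(t,u)\|_{C^0}\le|t|^{n+2}$. Then $\iota=\Phi_t\circ j[u]$ is a Lagrangian immersion with $\cos\theta\ge\frac12$, and
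\begin{equation}\label{eq:elliptic}
\xi\wedge A_{t,u}\,\xi\ge c|t|^n|\xi|_h^2\,\vol_h .
\end{equation}
\end{lemma}

\begin{proof}
The maps $j[u]$ are uniformly immersions, and $\Phi_t$ shrinks no vector by more than a factor $c|t|$. So the metric induced by $\iota$ satisfies
\[
ct^2h\le g_\iota\le Ch,\qquad \vol_\iota\ge c|t|^n\vol_h .
\]
From $\sin\theta\,\vol_\iota=tF(t,u)$ we get $|\sin\theta|\le C|t|^3$. Thus $|\cos\theta|\ge\frac12$, and $\cos\theta$ has constant sign. The sign is positive, because $\iota^*\Re\Omega$ is close to $\vol$ at any fixed point off $\Sigma$.

The vector $Z=d\Phi_t(Z_\xi)$ has length at most $C|\xi|_h$, and $\iota^*(Z\ip\omega)=-t\xi$. Hence $Z=\iota_*\tau+J\iota_*(t\xi)^\sharp$ with $|\tau|_h\le C|t|^{-1}|\xi|_h$. By \eqref{eq:mclean},
\[
A_{t,u}\,\xi=\cos\theta\,{*_\iota\xi}+\tau\ip F(t,u).
\]
The first term contributes at least $c|t|^n|\xi|_h^2\,\vol_h$ to \eqref{eq:elliptic}. The second has size at most $C|t|^{n+1}|\xi|_h$.
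\end{proof}

We now fix an integer $k>n/2$, and put $K=n(k+2)$ and $N=2K+2$. Let $f_t$ be given by Proposition \ref{prop:approx} for this $N$, and let $\MD_t=DF(t,f_t)$.

\begin{lemma}\label{lem:inverse}
For small $t\ne0$, the operator $\MD_t$ is an isomorphism from the $H^{k+2}$ functions of mean zero onto the $H^k$ forms of degree $n$ and integral zero. Its inverse has norm at most $C|t|^{-K}$.
\end{lemma}

\begin{proof}
By \eqref{eq:linearization}, $\MD_t$ is in divergence form, with coefficients bounded in every $C^\ell$ uniformly in $t$. By \eqref{eq:elliptic} and the Poincar\'e inequality for $h$,
\begin{equation}\label{eq:coercive}
c|t|^n\|v\|_{H^1}\le\|\MD_tv\|_{H^{-1}}
\end{equation}
whenever $v$ has mean zero, or has compact support in one of a fixed finite set of small charts covering $\tL$. The Lax--Milgram lemma and elliptic regularity show that $\MD_t$ is an isomorphism.

Apply \eqref{eq:coercive} to $\pa^I(\chi v)$, where $|I|=\ell\ge1$ and $\chi$ belongs to a partition of unity. The commutator of $\MD_t$ with $\pa^I\chi$ has order $\ell+1$ and uniformly smooth coefficients, so it is uniformly bounded from $H^\ell$ to $H^{-1}$. Therefore
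\[
\|v\|_{H^{\ell+1}}\le C|t|^{-n}\big(\|\MD_tv\|_{H^{\ell-1}}+\|v\|_{H^\ell}\big).
\]
Using \eqref{eq:coercive} and then this estimate for $\ell=1,\dots,k+1$, we lose the factor $|t|^{-n}$ a total of $k+2$ times.
\end{proof}

\subsection{Existence of the special Lagrangian immersions}

\begin{proposition}\label{prop:exist}
For small $t\ne0$ there is $v_t\in C^\infty(\tL)$, with $\|v_t\|_{H^{k+2}}\le|t|^{K+2}$, such that $\Phi_t\circ j[f_t+v_t]$ is a special Lagrangian immersion.
\end{proposition}

\begin{proof}
Put $Q_t(v)=F(t,f_t+v)-F(t,f_t)-\MD_tv$, a form of integral zero. Since $k>n/2$, composition with a smooth function is a smooth operation on $H^k$. So $F$ is a smooth map from a neighborhood of $(0,0)$ in $\mathbb R\times H^{k+2}$ to $H^k$. Consequently
\[
\|Q_t(v)-Q_t(v')\|_{H^k}\le C\big(\|v\|_{H^{k+2}}+\|v'\|_{H^{k+2}}\big)\|v-v'\|_{H^{k+2}}
\]
for small $v,v'$, with $C$ independent of $t$. Consider the map
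\[
v\mapsto-\MD_t^{-1}\big(F(t,f_t)+Q_t(v)\big)
\]
on the ball $\|v\|_{H^{k+2}}\le|t|^{K+2}$ of functions of mean zero. By Lemma \ref{lem:inverse}, its Lipschitz constant is at most $Ct^2$, and the image of $0$ has norm at most $C|t|^{N+1-K}=C|t|^{K+3}$. For small $t$ it is thus a contraction of the ball. Its fixed point $v_t$ depends continuously on $t$ and satisfies $F(t,f_t+v_t)=0$.

The function $f_t+v_t$ is $C^2$, and by Lemma \ref{lem:elliptic} the equation is elliptic at it. A $C^2$ solution of a smooth second order equation which is elliptic at that solution is smooth \cite[Lemma 17.16]{GT}. Finally, $\sin\theta=0$ and $\cos\theta\ge\frac12$, so $e^{i\theta}=1$.
\end{proof}

We write $j_t=j[f_t+v_t]$. Since $H^{k+2}\subset C^2$,
\begin{equation}\label{eq:firstorder}
j_t=j[tu_1]+O(t^2)\quad\text{in }C^1 .
\end{equation}
The immersions $\Phi_t\circ j_t$ already satisfy (i) and (ii) of Theorem \ref{thm:main}. For (iii) they have to be reparametrized.

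\subsection{The motion of the branch locus}
Let $Z=\pa_tj[tu_1]|_{t=0}$, and let $Y=d\pi(Z)$ be its projection, a smooth section of $p^*TL$. Up to a small error, $Y$ is the sum of a motion of $L$ and a motion of $\tL$.

\begin{lemma}\label{lem:split}
There are a smooth vector field $V$ on $L$ and smooth vector fields $W_t$ on $\tL$, for $0<|t|\le1$, such that
\[
\|W_t\|_{C^1}\le C,\qquad \|Y-V\circ p-dp(W_t)\|_{C^1}\le C|t| .
\]
\end{lemma}

\begin{proof}
By a partition of unity on $L$, the statement is local. Away from $\Sigma$, take $V=0$ and $W_t=(dp)^{-1}Y$. Over a Fermi chart, write $Z=\sum(Y_i\pa_{x_i}+Y_i'\pa_{y_i})$. We first show that $\pa_{\bar w}(Y_1+iY_2)=0$ along $\Sigma$.

On $\Sigma$ the rank of $dp$ is $n-2$, so $j^*\dot\Theta$ vanishes there by Lemma \ref{lem:theta}(iii). Since $Pu_1=-j^*\dot\Theta$, Lemma \ref{lem:P} gives $\pa_w\pa_{\bar w}u_1=0$ on $\Sigma$. On the other hand, $j^*(Z\ip\omega_0)=-du_1$ gives
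\[
-\pa_wu_1=\sum_i\big(Y_i\,\pa_wy_i-Y_i'\,\pa_wx_i\big).
\]
Apply $\pa_{\bar w}$ and put $w=0$. There $\pa_wx_i$ and $\pa_{\bar w}\pa_wx_i$ vanish, so \eqref{eq:jet} leaves $0=\frac34B\,\pa_{\bar w}(Y_1+iY_2)$, as required.

We can therefore write $Y_1+iY_2=b_0(s)+b_1(s)w+E$, with $|E|\le C|w|^2$ and $|dE|\le C|w|$. Let $V$ have $z$-component $b_0(s)$ and no $s$-components. Let $W_t$ have $s$-components $Y_3,\dots,Y_n$ and $w$-component
\[
\frac12\Big(b_1(s)+\frac{\bar wE}{|w|^2+t^2}\Big).
\]
This is bounded in $C^1$ uniformly in $t$. As $dp$ multiplies the $w$-component by $2w$, the error $Y-V\circ p-dp(W_t)$ has only the $z$-component $t^2E/(|w|^2+t^2)$. This function and its first derivatives are bounded by $Ct^2|w|/(|w|^2+t^2)\le C|t|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\phi_t$ be the flow of $-V$, and let $\psi_t(\tx)=\exp_{\tx}(-tW_t(\tx))$, using the metric $h$. The smooth map $\psi_t$ is within $C|t|$ of the identity in $C^1$. So for small $t$ it is an orientation preserving diffeomorphism of $\tL$. By Proposition \ref{prop:exist},
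\[
\tiota_t=\Phi_t\circ j_t\circ\psi_t
\]
is a smooth special Lagrangian immersion.

We compute in local coordinates on $T^*L$, with all errors measured in $C^1(\tL)$. The map $(t,\tx,\zeta)\mapsto j[tu_1](\exp_{\tx}\zeta)$ is smooth. Expand it to first order in $(t,\zeta)$ and substitute $\zeta=-tW_t$, which is $O(|t|)$ in $C^1$. With \eqref{eq:firstorder} and Lemma \ref{lem:split}, this gives
\begin{align*}
j_t\circ\psi_t&=\big(p+tY-t\,dp(W_t)+O(t^2),\;y+O(|t|)\big)\\
&=\big(p+tV\circ p+O(t^2),\;y+O(|t|)\big).
\end{align*}
The graph $(\phi_t^{-1}\circ p,\,(d\phi_t)^*\mfa)$ of $\phi_t^*\mfa$ has the same expansion. After the fibre coordinate is multiplied by $t$, the two maps into $U_L$ differ by $O(t^2)$. Composing with $\Phi$, we obtain
\[
\|\tiota_t-\tiota_{t\phi_t^*\mfa}\|_{C^1}\le Ct^2 .
\]
The map $\tiota_{t\phi_t^*\mfa}$ is smooth in $(t,\tx)$ and equals $\iota_0\circ p$ at $t=0$. Hence also $\|\tiota_t-\iota_0\circ p\|_{C^1}\le C|t|$. For every smooth $n$-form $\beta$ on $X$ it follows that
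\[
\int_{\tL}\tiota_t^*\beta\longrightarrow\int_{\tL}p^*\iota_0^*\beta=2\int_L\iota_0^*\beta ,
\]
which is (i).

It remains to compare the norms. Near $\Sigma$ the metric $p^*g$ is comparable to $|w|^2|dw|^2+|ds|^2$, and along any path from $w$ to $w'$,
\[
2\int|w|\,|dw|\ge\big|\,|w|w-|w'|w'\,\big|\ge\tfrac12|w-w'|^2 .
\]
Thus $\operatorname{dist}_h\le C\operatorname{dist}_{p^*g}^{1/2}$ on $\tL$. So the $C^1$ norm dominates the $C^{0,\gamma}$ norm of $p^*g$ for $0<\gamma\le\frac12$, and (ii) and (iii) follow.\qed

\end{document}
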